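\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbf{\Gamma}}
\newcommand{\range}{\mathrm{range}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\begin{document}

\title{\bf A Short Proof That Some Curves Must Be Retraced}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gu, Lutz, and Mayordomo proved that a plane curve can be simple,
rectifiable, smooth away from one endpoint, and computable in
polynomial time, and still force every computable parametrization to
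retrace subcurves arbitrarily many times. We give a short,
self-contained proof of their theorem. The curve is a chain of
semicircles, determined by one explicit sequence of radii. A particle
with Lipschitz, polynomial time computable acceleration traces it while
traveling a total distance of exactly $13\pi/2$.
\end{abstract}

\section{Introduction}

A curve is the set of places that a continuously moving particle
visits, and a parametrization is a timetable for the visits. If the
curve is simple, then some timetable visits each place only once. Gu,
Lutz, and Mayordomo \cite{GLM} discovered that a particle steered by an
algorithm may be able to trace a simple curve and yet be unable to do
so without backtracking. Their main theorem provides a curve
$\G\subseteq\R^2$ for which all of the following hold.
\begin{enumerate}
\item
$\G$ is \emph{simple} and \emph{rectifiable}, and it is \emph{smooth
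except at one endpoint}.
\item
$\G$ is \emph{efficiently traceable}: it is the range of a motion whose
position, velocity, and acceleration are Lipschitz and computable in
polynomial time, and whose total length is finite and computable in
polynomial time.
\item
$\G$ \emph{must be retraced}: for each computable parametrization $f$
of $\G$ and each $m$, there are $m+1$ disjoint closed intervals that
$f$ maps onto one and the same subcurve of positive length.
\end{enumerate}

This paper proves that theorem, with all of its clauses, using a
different curve. The underlying idea belongs to \cite{GLM}. The $n$th
part of the curve is a zigzag with $n$ folds, and its thickness is
proportional to $2^{-\tau(n)}$, where $\tau(n)$ is the running time of
the $n$th Turing machine. If that machine never halts, the zigzag
collapses to a single strand. A modulus of continuity lets one inspect
the oscillations of a computable parametrization, so the
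parametrization cannot take a shortcut through all of the collapsed
zigzags. We also borrow from \cite{GLM} the use of sinusoidal
acceleration to move from rest to rest.

In \cite{GLM} the curve is obtained by twice integrating a pair of
piecewise sinusoidal accelerations. Its shape is then recovered from a
list of sign conditions and identities for the two coordinates. Three
changes shorten the argument.
\begin{enumerate}[I.]
\item
We specify the curve directly, as a meander of semicircles lying
alternately above and below the $x$-axis. It is simple because its
distance from the origin is monotone, and smooth because it crosses the
axis at right angles.
\item
We perturb the radii symmetrically. The total length of the motion,
which in \cite{GLM} is a series of arclength integrals involving the
halting times, becomes the constant $13\pi/2$.
\item
We replace the oracle algorithm that classifies and counts high and low
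sample points by one question: does $f$ visit a given finite list of
points in order? Negative answers to this question can be enumerated,
and that is enough.
\end{enumerate}

Several related results are known. Before \cite{GLM}, Miller
\cite{Miller} found an arc that is computable as a compact set and has
no computable one-to-one parametrization. After it, Zheng and Rettinger
\cite{ZR} showed that four notions of computable curve differ even in
the points that their curves cover. McNicholl \cite{McN} used a priority
argument to find a point that is on a computable rectifiable curve and
on no computably and injectively parametrized arc. These results do not
assert the combination of properties 1--3, and we do not use them. We
know of no earlier proof of the full theorem other than that of
\cite{GLM}.

\section{Curves and Their Computability}\label{se:2}

Our terminology agrees with \cite{GLM}. A \emph{parametrization} of a
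curve $\Gamma\subseteq\R^2$ is a continuous $f:[a,b]\to\R^2$ with range
$\Gamma$. Its \emph{total length} is the supremum of
$\sum_j|f(x_{j+1})-f(x_j)|$ over all $a=x_0<\dots<x_l=b$. The curve is
\emph{simple} if it has a one-to-one parametrization. The total length
of such a parametrization is the \emph{length} of $\Gamma$, and $\Gamma$
is \emph{rectifiable} if this is finite. A simple curve is \emph{smooth
except at one endpoint} if, away from that endpoint, it has a
continuously varying unit tangent (one-sided at the other endpoint).

\begin{definition}
A parametrization $f$ has \emph{$m$-fold retracing} if it maps $m+1$
pairwise disjoint closed intervals onto the same curve of positive
length. It has \emph{unbounded retracing} if this holds for every
$m\geq1$.
\end{definition}

We use the bit model of computation \cite{Ko91}. A function
$f:[a,b]\to\R^2$ is \emph{computable} if a Turing machine, given
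$r\in\N$ and an oracle that approximates $t\in[a,b]$ to within any
requested $2^{-q}$, outputs a rational point within $2^{-r}$ of $f(t)$.
It is \emph{computable in polynomial time} if the running time is
polynomial in $r$ and the length of the oracle's answers. As in the
definition of computable curves in \cite{GLM}, we take $a$ and $b$ to be
rational. (Remark~\ref{re:ends} removes this convention.)

We need two textbook facts \cite{Ko91}. First, a computable $f$ has a
computable \emph{modulus of continuity} $h:\N\to\N$, meaning that
$|t-t'|\leq2^{-h(r)}$ implies $|f(t)-f(t')|\leq2^{-r}$. Second, the
number $\pi$ and the functions $\sin$ and $\cos$ on $[0,2\pi]$ are
computable in polynomial time.

Let $M_0,M_1,\dots$ be a standard list of Turing machines, so that $q$
steps of $M_n$ on input $n$ can be simulated in time polynomial in
$n+q$. Write $\tau(n)\in\N\cup\{\infty\}$ for the running time of this
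computation, and let $K=\{n\mid\tau(n)<\infty\}$. The set $K$ is
computably enumerable (c.e.), and its complement is not.

\section{A Chain of Semicircles That Must Be Retraced}\label{se:3}

We first define the curve and describe it informally. We then state the
theorem and verify its parts.

\begin{construction}\label{con}
\begin{enumerate}[(1)]
\item
Partition $\N$ into the \emph{blocks} $B_n=\{n^2,\dots,n^2+2n\}$,
$n\in\N$. With $2^{-\infty}=0$, define the radii
\[
\rho_{n^2+n+j}=2^{-n}\Bigl(1-\frac{j\,2^{-\tau(n)}}{3n+1}\Bigr)
\qquad(-n\leq j\leq n),
\]
and the points $P_k=((-1)^k\rho_k,\,0)$.
\item
Let $C_{2k}$ be the upper semicircle from $-P_k$ to $P_k$, and let
$C_{2k+1}$ be the lower semicircle from $P_k$ to $-P_{k+1}$, which may
be a single point. Explicitly, if $C_i$ starts at $(z_i,0)$, then for
$0\leq\theta\leq\pi$,
\[
C_i(\theta)=\Bigl(\frac{z_i+z_{i+1}}2+\frac{z_i-z_{i+1}}2\cos\theta,\;
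(-1)^i\,\frac{|z_i-z_{i+1}|}2\sin\theta\Bigr).
\]
\item
Let $t_i=i/(i+1)$, let $\lambda_i=1/(t_{i+1}-t_i)=(i+1)(i+2)$, and let
$\sigma(u)=\pi u-\frac12\sin2\pi u$. Define $\vec s:[0,1]\to\R^2$ by
$\vec s(1)=(0,0)$ and
\begin{equation}\label{eq:s}
\vec s(t)=C_i\bigl(\sigma(\lambda_i(t-t_i))\bigr)
\qquad(t_i\leq t\leq t_{i+1}).
\end{equation}
\item
Let $\G=\range(\vec s)$.
\end{enumerate}
\end{construction}

The function $\sigma$ increases from $0$ to $\pi$ on $[0,1]$, and
$\sigma'$ and $\sigma''$ vanish at $0$ and $1$. The particle therefore
runs through $C_0,C_1,\dots$ in turn, coming gently to rest after each.
During block $n$ it swings $2n+1$ times over the origin, at distance
about $2^{-n}$. If $n\in K$, these swings use different semicircles. If
$n\notin K$, they all use the same one. See Figure~\ref{fig}.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=4.5]
\draw[gray] (-1.1,0)--(1.1,0);
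\draw (-1,0) arc (180:0:1) arc (0:-180:0.21875)
  arc (0:180:0.5625) arc (180:360:0.03125)
  arc (180:0:0.5) arc (0:-180:0.03125)
  arc (0:180:0.4375) arc (180:360:0.09375);
\draw[line width=1.8pt] (-0.25,0) arc (180:0:0.25);
\draw (0.25,0) arc (0:-180:0.0625);
\draw[dashed] (0.125,0) arc (0:180:0.125);
\fill (0,0) circle (0.008);
\node[below] at (-1,0) {$\vec s(0)$};
\node[below] at (0,0) {$\vec s(1)$};
\node at (0,0.93) {$B_0$};
\node at (0,0.63) {$B_1$};
\node at (0,0.32) {$B_2$};
\end{tikzpicture}
\caption{The beginning of $\G$, supposing that $\tau(1)=1$ and
$\tau(2)=\infty$. The particle runs over the thick semicircle five
times.}
\label{fig}
\end{center}
\end{figure}

\begin{theorem}[main theorem; Gu, Lutz, and Mayordomo \cite{GLM}]
\label{th:main}
There is a curve with the four properties below. Specifically, they hold
for $\vec s$ and $\G$ of Construction~\ref{con}.
\begin{enumerate}
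\item
The derivatives $\vec v=\vec s\,'$ and $\vec a=\vec v\,'$ exist on
$[0,1]$, and $\vec s$, $\vec v$, $\vec a$ are Lipschitz and computable
in polynomial time.
\item
The total length of $\vec s$, retracings included, is $13\pi/2$. In
particular it is finite and computable in polynomial time.
\item
$\G$ is simple, rectifiable, and smooth except at one endpoint.
\item
All computable parametrizations of $\G$ have unbounded retracing.
\end{enumerate}
\end{theorem}

We begin with what is needed about the radii.

\begin{observation}\label{ob}
\begin{enumerate}
\item
If $k\in B_n$, then $\frac23\,2^{-n}<\rho_k<\frac43\,2^{-n}$.
\item
$\rho_k>\rho_{k+1}$, unless $k$ and $k+1$ lie in one block $B_n$ with
$n\notin K$. Every radius in such a block is $2^{-n}$.
\item
$\sum_{k\in B_n}\rho_k=(2n+1)2^{-n}$.
\item
$\rho_k$ can be computed to within $2^{-q}$ in time polynomial in $k+q$.
\end{enumerate}
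\end{observation}
\begin{proof}
Part 1 holds because $|j|/(3n+1)<1/3$. Part 2 follows from the
definition within a block, and from part 1 between blocks. In part 3 the
perturbations for $j$ and $-j$ cancel. For part 4, run $M_n$ on input
$n$ for $q$ steps. If it halts, we know $\rho_k$ exactly. If not, then
$|\rho_k-2^{-n}|\leq2^{-q}$.
\end{proof}

The next two lemmas deal with the motion and with the shape of the
curve.

\begin{lemma}\label{lm:motion}
The functions $\vec s$, $\vec v$, $\vec a$ are defined on $[0,1]$,
Lipschitz, and computable in polynomial time.
\end{lemma}
\begin{proof}
Let $i\in\{2k,2k+1\}$ with $k\in B_n$. The coefficients of $C_i$ are at
most $\rho_k<2^{1-n}$ in absolute value, and $\lambda_i\leq6(n+1)^4$.
Differentiating \eqref{eq:s} gives a constant $c$ such that, on
$[t_i,t_{i+1}]$,
\begin{equation}\label{eq:bound}
|\vec s^{\,(d)}(t)|=O(\lambda_i^3\,2^{-n})\leq c\,2^{-n/2}
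\qquad(d=0,1,2,3).
\end{equation}
The first two derivatives vanish at both ends of each such interval,
because $\sigma'$ and $\sigma''$ do. Hence $\vec s$ is $C^2$ on $[0,1)$.
By \eqref{eq:bound}, $\vec s$, $\vec v$, and $\vec a$ tend to $0$ as
$t\to1$, so the mean value theorem shows that $\vec s$ is $C^2$ on
$[0,1]$, with $\vec v(1)=\vec a(1)=0$. The three functions are
continuous on $[0,1]$ and $c$-Lipschitz on every $[t_i,t_{i+1}]$, hence
$c$-Lipschitz on $[0,1]$.

It now suffices to evaluate them to within $2^{-r}$, in time polynomial
in $r$, at a dyadic rational $t\in[0,1]$ with $O(r)$ bits. If $t=1$,
output $0$. Otherwise compute $i=\lfloor t/(1-t)\rfloor$, so that
$t_i\leq t<t_{i+1}$, and then the corresponding $k$ and $n$. If
$c\,2^{-n/2}\leq2^{-r}$, output $0$, which is correct by
\eqref{eq:bound}. In the remaining case $n=O(r)$, so $i$ and $\lambda_i$
are polynomial in $r$. Formula \eqref{eq:s} and its first two
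derivatives are expressions of fixed size in $\pi$, $t$, $t_i$,
$\lambda_i$, $z_i$, $z_{i+1}$, formed with arithmetic, absolute value,
$\sin$, and $\cos$. Evaluate them with $r+O(\log r)$ bits of precision,
using Observation~\ref{ob}(4) for $z_i$ and $z_{i+1}$.
\end{proof}

\begin{lemma}\label{lm:shape}
The total length of $\vec s$ is $13\pi/2$. The curve $\G$ is simple,
rectifiable, and smooth except at its endpoint $(0,0)$.
\end{lemma}
\begin{proof}
The semicircles $C_{2k}$ and $C_{2k+1}$ have radii $\rho_k$ and
$(\rho_k-\rho_{k+1})/2$. By Observation~\ref{ob}, the total length is
\[
\pi\sum_{k\geq0}\rho_k+\frac\pi2\sum_{k\geq0}(\rho_k-\rho_{k+1})
=\pi\sum_{n\geq0}(2n+1)2^{-n}+\frac\pi2=\frac{13\pi}2.
\]

For each $n\notin K$, delete $C_{2k}$ and $C_{2k+1}$ for the first $2n$
indices $k\in B_n$. The deleted arcs make $n$ round trips along the last
upper semicircle of the block, which we keep. What remains is thus still
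a chain, and its union together with the origin is still $\G$. By
Observation~\ref{ob}(2), it consists of nondegenerate semicircles,
alternately upper and lower.

The upper semicircles are centered at the origin, and their radii
decrease strictly to $0$. Each lower semicircle has its diameter on one
side of the origin. Along it, the distance from the origin therefore
decreases strictly, from the radius of the preceding upper semicircle to
that of the next. So the chain visits no point twice. Traversing its
$l$th semicircle during $[t_l,t_{l+1}]$, and ending at the origin, gives
a one-to-one parametrization $\gamma:[0,1]\to\G$ of total length at most
$13\pi/2$.

Where an upper semicircle ends and a lower one begins, both have unit
tangent $(0,-1)$. Where a lower one ends and an upper one begins, both
have unit tangent $(0,1)$. These junctions accumulate only at the
origin, so the tangent is continuous everywhere else.
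\end{proof}

We keep the homeomorphism $\gamma:[0,1]\to\G$ from this proof. It is not
required to be computable.

\begin{definition}
A function $f:[a,b]\to\R^2$ \emph{follows block $n$} if there are times
$a\leq x_0\leq\dots\leq x_{2n}\leq b$ with $f(x_j)=P_{n^2+j}$ for all
$0\leq j\leq2n$.
\end{definition}

\begin{lemma}\label{lm:ce}
If $f:[a,b]\to\R^2$ is computable, then the set of blocks that $f$ does
not follow is c.e.
\end{lemma}
\begin{proof}
Let
\[
\mu_n=\min_{a\leq x_0\leq\dots\leq x_{2n}\leq b}\;
\max_{0\leq j\leq2n}|f(x_j)-P_{n^2+j}|.
\]
The minimum is attained by compactness, so $f$ fails to follow block $n$
exactly when $\mu_n>0$. Let $h$ be a computable modulus of continuity
for $f$, and take a finite rational grid in $[a,b]$ that contains $a$
and $b$ and has mesh at most $2^{-h(r)}$. Rounding each $x_j$ down to
the grid preserves the order of the times and moves $f(x_j)$ by at most
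$2^{-r}$. Hence the minimum over the finitely many tuples of grid points
is within $2^{-r}$ of $\mu_n$. Thus $\mu_n$ is computable uniformly in
$n$, and $\{n\mid\mu_n>0\}$ is c.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Lemmas \ref{lm:motion} and \ref{lm:shape} give parts 1--3. For part 4,
let $f:[a,b]\to\R^2$ be a computable parametrization of $\G$. Then
$g=\gamma^{-1}\circ f$ maps $[a,b]$ continuously onto $[0,1]$. Reversing
time if necessary, we may assume that $g$ takes the value $1$ at some
time after it takes the value $0$.

If $n\in K$, then nothing was deleted from block $n$, so
$P_{n^2},\dots,P_{n^2+2n}$ occur in this order along $\gamma$. By the
intermediate value theorem applied to $g$, the function $f$ follows
block $n$. The c.e.\ set of Lemma~\ref{lm:ce} is therefore contained in
$\N\setminus K$. Since $\N\setminus K$ is not c.e., the two sets differ
in infinitely many elements. That is, \emph{$f$ follows block $n$ for
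infinitely many $n\notin K$.}

Given $m$, choose such an $n>m$, with witnessing times
$x_0,\dots,x_{2n}$. The points $f(x_j)$ alternate between $P=P_{n^2}$
and $-P$. So the times increase strictly, and
$[x_0,x_1],[x_2,x_3],\dots,[x_{2n-2},x_{2n-1}]$ are $n$ disjoint
intervals on each of which $f$ travels from $P$ to $-P$. Shrink each
interval so that it ends at its first visit to $-P$ and begins at the
last visit to $P$ before that. In the interior of a shrunken interval,
$g$ avoids $\gamma^{-1}(P)$ and $\gamma^{-1}(-P)$, so by the
intermediate value theorem it takes exactly the values strictly between
them. Hence $f$ maps each of these $n\geq m+1$ closed intervals onto the
subarc of $\G$ from $P$ to $-P$, a semicircle of radius $2^{-n}$. Thus
$f$ has $m$-fold retracing.
\end{proof}

\section{Conclusion}

The proof of the theorem is complete. We close with two supplements,
neither of which was used above.

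\begin{remark}
Ko \cite{Ko95} showed that a polynomial time computable curve can have a
finite, uncomputable length. In \cite{GLM} this property of the
must-be-retraced curve is derived from a general theorem on
constant-speed parametrizations. Here it can be read off. Summing over
the semicircles kept in Lemma~\ref{lm:shape} shows that $\G$ has length
\[
\pi\Bigl(\frac52+\sum_{n\in K}n\,2^{1-n}\Bigr).
\]
The usual argument for Specker's sums applies. If the series were
computable, we could decide whether $n\geq1$ is in $K$ by enumerating
$K$ until the terms not yet seen total less than $n\,2^{1-n}$.
\end{remark}

\begin{remark}\label{re:ends}
Part 4 remains true when $a$ and $b$ are arbitrary reals. Replacing
$f(t)$ by $f(-t)$ if necessary, fix a rational $u\in[a,b]$ such that
$|f(u)|>\rho_1$ and $f$ has a zero after $u$. Let $t^*$ be the first
such zero.

Consider a halting computation of the machine for $f$, with precision
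$r$ and output $y$. The reals for which its finitely many oracle answers
are valid, with strict inequalities, form a rational open interval $J$,
and $|f-y|\leq2^{-r}$ on $J\cap[a,b]$. The intervals $J$ with
$|y|>2^{-r}$ can be enumerated. They cover $[u,t^*)$ and omit $t^*$. So
a rational $w>u$ is less than $t^*$ exactly when finitely many of them
cover $[u,w]$.

Given $n\geq1$, we can therefore find a rational $w_n\in(u,t^*)$ with
$|f(w_n)|<\rho_{(n+1)^2}$. Since $|\gamma|$ is nonincreasing, $f$
follows block $n$ within $[u,w_n]$ whenever $n\in K$. A modulus of
continuity for $f$ on $[u,w_n]$ is computable uniformly in $n$, by
searching for finite covers by intervals $J$ of the required precision.
The proofs of Lemma~\ref{lm:ce} and part 4 now apply with $[u,w_n]$ in
place of $[a,b]$ for block $n$.
\end{remark}

\end{document}
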